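\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}{Observation}

\def\P{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\S{\mathcal{S}}
\def\V{\mathcal{V}}
\def\N{\mathbb{N}}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\age}{age}

\begin{document}

\title[Hereditary properties: quasi-polynomials and partitions]{Hereditary properties of relational structures:\\ quasi-polynomials and partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The speed of a hereditary property $\P$ is the number $|\P_n|$ of its non-isomorphic members of order $n$. Balogh, Bollob\'as and Morris showed that an unbounded speed of posets is at least $\lceil (n+1)/2\rceil$. We prove that every speed of posets is either eventually a quasi-polynomial, or at least the partition function for every $n$, and we find the smallest speed of each polynomial degree.

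More generally, for any finite language with arities at most $r$, the speed is either eventually a quasi-polynomial, or eventually at least the number of partitions of $n$ into parts congruent to $1$ modulo $r-1$. This bound is attained for every $r\ge2$. We also prove the conjecture of Pouzet and Thi\'ery on polynomially bounded profiles.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a set of relation symbols. An \emph{$L$-structure} $A$ is a vertex set $V(A)$ carrying one relation for each symbol; posets, directed graphs and uniform hypergraphs are examples. A class of finite structures is \emph{hereditary} if it is closed under isomorphism and induced substructures, and is a \emph{hereditary property} if it also has arbitrarily large members. Its \emph{speed} $|\P_n|$ is the number of isomorphism types of order $n$ that it contains. The finite structures which embed in a structure $M$ form a hereditary class, $\age(M)$, whose speed is called the \emph{profile} of $M$.

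Balogh, Bollob\'as and Morris~\cite{BBM} found the first jumps in the speeds of posets: an unbounded speed is at least $\lceil (n+1)/2\rceil$, and is at least $n$ if it exceeds this by an unbounded amount. More is known for some other structures. Improving on work of Macpherson~\cite{Mac}, Balogh, Bollob\'as, Saks and S\'os~\cite{BBSS} proved that a speed of graphs is either of polynomial order or eventually at least $p(n)$, the number of partitions of the integer $n$. For tournaments~\cite{BBMt,BP} and linearly ordered structures~\cite{BBMo,OP} the jump is from polynomial to exponential. For homogeneous $\omega$-categorical structures, Falque and Thi\'ery~\cite{FT} described the polynomial range, and Braunfeld~\cite{Br} obtained the jump to $p(n)$; he asked whether this jump occurs for all hereditary classes in finite languages. Pouzet~\cite{Pou} had shown that a profile in such a language is either of polynomial order or faster than every polynomial. See~\cite{Kla} for a survey, and Laskowski and Terry~\cite{LT} for the labelled problem.

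We shall determine this jump for every arity, and describe the speeds below it. A function is \emph{eventually quasi-polynomial} if, for large $n$, it is given by a polynomial on each residue class to some fixed modulus. Let $p(n,k)$ count the partitions of $n$ into at most $k$ parts, so that $p(n,2)=\lceil (n+1)/2\rceil$. Here is the result for posets.

\begin{thm}\label{posets}
Every hereditary property $\P$ of posets satisfies one of the following.
\begin{enumerate}
\item[$(a)$] $|\P_n|$ is eventually quasi-polynomial, $|\P_n|\sim cn^k$ for some $c>0$ and integer $k\ge0$, and $|\P_n|\ge p(n,k+1)$ for all large $n$.
\item[$(b)$] $|\P_n|\ge p(n)$ for every $n\in\N$.
\end{enumerate}
Both lower bounds are attained, the first for every $k$.
\end{thm}

For $r\ge2$, let $p_r(n)$ count the partitions of $n$ into parts of the form $1+j(r-1)$, $j\ge0$. Thus $p_2=p$, and by a theorem of Erd\H os~\cite{Erd},
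\begin{equation}\label{erdos}
\log p_r(n)\sim\pi\sqrt{\frac{2n}{3(r-1)}}.
\end{equation}
Our main theorem is the following.

\begin{thm}\label{main}
Let $L$ be a finite language with arities at most $r$, where $r\ge2$. Every hereditary property $\P$ of $L$-structures satisfies one of the following.
\begin{enumerate}
\item[$(a)$] $|\P_n|$ is eventually quasi-polynomial, and $|\P_n|\sim cn^k$ for some $c>0$ and integer $k\ge0$.
\item[$(b)$] $|\P_n|\ge p_r(n)$ for all large $n$.
\end{enumerate}
There is a hereditary property of $r$-uniform hypergraphs whose speed is exactly $p_r(n)$.
\end{thm}

So the jump to $p(n)$ occurs in all finite binary languages, and fails from arity three onwards. In binary languages we can also find the smallest speed of each degree.

\begin{thm}\label{binary}
Let $L$ be a finite language with arities at most two, and let $\P$ be a hereditary property of $L$-structures. If $|\P_n|=\Theta(n^k)$, then $|\P_n|\ge p(n,k+1)$ for all large $n$.
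\end{thm}

Our last theorem allows infinitely many relations. The \emph{kernel} of a structure is the set of vertices whose deletion changes its age. The statement answers Problems 1, 3 and 4 of~\cite{Pou}. It was conjectured by Pouzet and Thi\'ery~\cite{PT}, who proved it for structures with a finite monomorphic decomposition; the homogeneous case is in~\cite{FT}.

\begin{thm}\label{profile}
Let $M$ be an infinite relational structure with bounded arities or finite kernel. If the profile of $M$ is bounded by a polynomial, then it is eventually quasi-polynomial, and is asymptotic to $cn^k$ for some $c>0$ and integer $k\ge0$.
\end{thm}

Section~\ref{sums} introduces an abstract notion of a sum of structures. In Section~\ref{tame} we count the classes built by summing finitely many pieces, and deduce Theorem~\ref{profile} with the help of a structure theorem of Pouzet. In Section~\ref{limits} we find sums inside an arbitrary hereditary property. Theorems~\ref{main}, \ref{binary} and \ref{posets} are then proved in Sections~\ref{fast}, \ref{bin} and \ref{pos}.

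\section{Sums of Structures}\label{sums}

Substructures are always induced, and we often identify a set of vertices with the substructure on it. Two tuples of distinct vertices outside a set $C$ have the \emph{same type over $C$} if sending one to the other, and fixing $C$ pointwise, is an isomorphism of substructures. The \emph{$\Lambda$-reduct} of a structure is obtained by keeping only the relations in $\Lambda$. Structures are counted up to isomorphism, and $\N_0=\N\cup\{0\}$.

A \emph{sum class} is a hereditary class $\S$, in a possibly infinite language, with an operation assigning to $A,B\in\S$ on disjoint sets a structure $A\oplus B\in\S$ on $V(A)\cup V(B)$. We require that $\oplus$ be associative, that the empty structure be neutral, and that the union of embeddings $A\to A'$ and $B\to B'$ be an embedding $A\oplus B\to A'\oplus B'$. We take disjoint copies when necessary, and write $tA$ for the sum of $t$ copies of $A$. Disjoint unions of graphs and linear sums of posets are examples to keep in mind.

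A non-empty member is \emph{irreducible} if it is not a sum of two non-empty members. Every $A\in\S$ is a sum of irreducibles. Restricting this sum shows that each irreducible substructure of $A$ lies in one summand. The summands are therefore the maximal irreducible substructures, and we call them the \emph{components} of $A$.

Say that $A$ and $B$ \emph{commute} if $A\oplus B=B\oplus A$; this means equality, and not just isomorphism. Commuting passes to substructures and to sums. A member is \emph{central} if it commutes with all members, and $\S$ is \emph{weakly commutative} if any two non-isomorphic irreducibles commute. In that case a member is determined by the multiset of isomorphism types of its components.

\begin{lemma}\label{central}
Let $a$ be an irreducible in a weakly commutative sum class.
\begin{enumerate}
\item[$(a)$] If $a$ commutes with a copy of itself, then it is central. Every proper substructure of $a$ is central.
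\item[$(b)$] If the arities are at most $r$ and $Y\subsetneq a$ is irreducible, then there is an irreducible $Y'$ with $Y\subsetneq Y'\subseteq a$ and $|Y'|\le|Y|+r-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is immediate. An irreducible $b\subsetneq a$ commutes with $a$, and hence with itself, which gives the second. For $(b)$, the structures $a$ and $Y\oplus(a\setminus Y)$ differ on a set $T$ of at most $r$ vertices, and $T$ meets $Y$. Thus $Y\cup T\ne Y\oplus(T\setminus Y)$. As $Y$ is central, it is not a component of $Y\cup T$. Let $Y'$ be the component containing it.
\end{proof}

\begin{lemma}\label{words}
If $\S$ is not weakly commutative, then there are $s\in\N$ and a finite set $\Lambda$ of symbols such that, for every $m$, there are $\binom{2m}{m}$ members of order $sm$ with pairwise non-isomorphic $\Lambda$-reducts.
\end{lemma}

\begin{proof}
Take non-isomorphic irreducibles $a,b$ which do not commute, and put $s=|a|+|b|$. Sums of copies of $a$ and $b$ have only finitely many substructures of order at most $s$. Choose $\Lambda$ so that every $\Lambda$-isomorphism between two of these is an isomorphism. A $\Lambda$-isomorphism between two sums then maps each component into a component, as does its inverse. It also preserves the relative position of each copy of $a$ and each copy of $b$. So different words with $m$ of each letter give non-isomorphic reducts.
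\end{proof}

The next lemma will let us compare two decompositions of one structure. Let $B=B_1\oplus\dots\oplus B_m$ and $C\subseteq V(B)$, and let $x$ be a tuple of $k$ distinct vertices outside $C$. The \emph{pattern} of $x$ over $C$ is its type over $C$, together with the weak order on $C\cup x$ given by the indices of the summands. If $\S$ has finitely many members of each order, then the number of patterns is bounded in terms of $\S$, $|C|$ and $k$.

\begin{lemma}\label{mix}
Let $x,x'$ be disjoint $k$-tuples with the same pattern over $C$, neither lying in a single summand. After possibly interchanging them, there is a set $\emptyset\ne S\subsetneq[k]$ such that the tuple which agrees with $x$ on $S$ and with $x'$ elsewhere has the same type over $C$ as $x$.
\end{lemma}

\begin{proof}
We may assume that the first summand meeting $x$ is no later than the first meeting $x'$. Let $S$ be the set of coordinates of $x$ in that summand. The mixed tuple gives the same weak order as $x$. Each class of this order avoids $x$ or avoids $x'$, so corresponding classes induce the same structure. The whole substructure is the sum of these classes.
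\end{proof}

\section{Tame Properties}\label{tame}

In this section $L$ may be infinite. A \emph{presentation} $(\S,F,\rho)$ consists of a weakly commutative sum class $\S$ with finitely many irreducibles, a finite set $F$, and a rule giving for each $A\in\S$ an $L$-structure $\rho(A)$ on the disjoint union of $F$ and $V(A)$. Every embedding $A\to B$, extended by the identity on $F$, must be an embedding $\rho(A)\to\rho(B)$. The class \emph{presented} consists of the structures which embed in some $\rho(A)$. A class is \emph{tame} if it is a finite union of presented classes.

By Dickson's lemma, every down-set in $\N_0^d$ is a finite union of \emph{boxes} $\{x:x_i\le c_i\text{ for }i\in I\}$. Part $(c)$ below is a case of a theorem of Pouzet~\cite{Pou72}; we include the short argument.

\begin{lemma}\label{basic}
Let $\P$ be tame.
\begin{enumerate}
\item[$(a)$] The members of $\P$, with vertices labelled from a fixed finite set, are well-quasi-ordered by label-preserving embeddings. In particular, there is no infinite descending chain of hereditary subclasses.
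\item[$(b)$] Every hereditary subclass of $\P$ is tame.
\item[$(c)$] If $L$ is finite, then $\P$ has finitely many minimal non-members.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(a)$ and $(b)$ we may assume that $\P$ is presented. A labelled member is described by a labelled subset of $F$ and a word in the labelled irreducibles, so $(a)$ follows from Higman's lemma~\cite{Hig}.

Let $\Q\subseteq\P$ be hereditary, and fix $F'\subseteq F$. The vectors counting the components of those $A$ with $\rho(A)-F'\in\Q$ form a down-set. Given a box in it, let $A_0$ be the sum of $c_i$ copies of the $i$th irreducible for $i\in I$, and let $\S'$ consist of the sums of substructures of the other irreducibles. The rule $A\mapsto\rho(A_0\oplus A)-F'$ on $\S'$ presents a subclass of $\Q$ containing all structures from this box. This proves $(b)$.

For $(c)$, let $r$ bound the arities, and suppose there are arbitrarily large minimal non-members $B$. Then $\P$ has members of every order. Order each $V(B)$ linearly, and its $r$-subsets colexicographically. Choose $B'\in\P$ on $V(B)$ agreeing with $B$ on as long an initial segment of $r$-sets as possible, and let $T_B$ be the first $r$-set on which they differ. Label each vertex by its position relative to the elements of $T_B$, using $2r+1$ labels. The labels of an $r$-set decide whether it precedes $T_B$.

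By $(a)$ and the pigeonhole principle, there are minimal non-members $B,C$ with $|B|<|C|$, and a label-preserving embedding $f:B'\to C'$ which maps $B[T_B]$ isomorphically to $C[T_C]$. The pullback of $C$ along $f$ lies in $\P$, and agrees with $B$ up to and including $T_B$. This contradicts the choice of $B'$.
\end{proof}

Now consider a presented class. Fix a \emph{reduced} presentation of it: one with as few irreducibles as possible and, subject to this, with $|F|$ least. Call a non-empty $A\in\S$ \emph{solid} if, for every ordered partition of $V(A)$ into non-empty sets $X,Y$, there are $Z,Z'\in\S$ with
\begin{equation}\label{solid}
\rho(Z\oplus A\oplus Z')\ne\rho(Z\oplus A[X]\oplus A[Y]\oplus Z').
\end{equation}
Solid members are irreducible; list them as $a_1,\dots,a_d$. For $x\in\N_0^d$ put
$$A(x)=x_1a_1\oplus\dots\oplus x_da_d,\qquad R(x)=\rho(A(x)),$$
and write $x\sim y$ if $R(x)\cong R(y)$. By repeatedly splitting components which are not solid, we see that every $\rho(A)$ is isomorphic to some $R(x)$.

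An irreducible is \emph{maximal} if it embeds in no larger irreducible. If $a$ is maximal, the members with no component isomorphic to $a$ form a sum class $\S_a$. Hence $a$ is solid, since otherwise $\S_a$ would present the same class. Let $G$ be the sum of $N$ copies of each maximal irreducible. Any given member of $\S$ embeds in $G$ when $N$ is large, so we may fix $N$ such that $Z=Z'=G$ satisfies \eqref{solid} for all partitions of all the $a_i$. Call $x$ \emph{rich} if $x_i\ge2N$ whenever $a_i$ is maximal.

Let $\Theta$ be the finite set of all bijections $\theta:V(a_i)\to V(a_j)$, for $i,j\in[d]$. For such a bijection write $\theta:i\to j$ and $e_\theta=(e_i,e_j)$, where the $e_i$ are the unit vectors. A \emph{piece} is given by $\omega\in\N_0^{2d}$ and $\Gamma\subseteq\Theta$, and consists of the pairs
\begin{equation}\label{piece}
(x,y)=\omega+\sum_{\theta\in\Gamma}z_\theta e_\theta,\qquad z\in\N_0^\Gamma.
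\end{equation}
We require that every $z$ be \emph{realized}: some isomorphism $R(x)\to R(y)$ maps $z_\theta$ components of $A(x)$ onto components of $A(y)$ by $\theta$, for each $\theta$.

\begin{lemma}\label{pieces}
There are finitely many pieces which together contain all pairs of rich vectors $x\sim y$.
\end{lemma}

\begin{proof}
Let $x,y$ be rich, and let $f:R(x)\to R(y)$ be an isomorphism. Write $A(x)=G\oplus A'\oplus G$, and let $C$ consist of $F$ and the two copies of $G$. Consider the components of $A'$ whose images avoid $F$ but do not lie in one component of $A(y)$. Suppose two of them are copies of the same $a_i$, and their images have the same pattern over $f(C)\setminus F$. By Lemma~\ref{mix}, a mixture of the two images has the same $L$-type over $f(C)$ as each of them. Applying $f^{-1}$ gives equality in \eqref{solid} for $A=a_i$ and $Z=Z'=G$, which is impossible.

Thus all but a bounded number of components of $A(x)$ are mapped into components of $A(y)$, and the same holds for $f^{-1}$. Since components have bounded order, all but a bounded number are mapped \emph{onto} components. So $(x,y)=\omega+\sum_\Theta z_\theta e_\theta$, where $z$ is realized and $\omega$ lies in a fixed finite set. For each $\omega$ the realized vectors form a down-set in $\N_0^\Theta$, as we can delete a component together with its image. This down-set is a finite union of boxes, and each box gives finitely many pieces.
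\end{proof}

A set of integer vectors is \emph{Presburger} if it is first-order definable from addition and order. We use the following fact (see Woods~\cite{Woods}): if $X\subseteq\N_0^d$ is Presburger and $w_1,\dots,w_d\in\N$, then the number of $x\in X$ with $\sum w_ix_i=n$ is eventually quasi-polynomial.

\begin{thm}\label{qp}
The speed of a tame class is eventually quasi-polynomial. It is either eventually zero or asymptotic to $cn^k$, where $c>0$ and $k\in\N_0$.
\end{thm}

\begin{proof}
By Lemma~\ref{basic}, if the first assertion fails then it has a minimal counterexample $\P$. By inclusion--exclusion, $\P$ is not a finite union of proper hereditary subclasses. So it has a reduced presentation $(\S,F,\rho)$.

For each $v\in F$, consider the class presented by $A\mapsto\rho(A)-v$. For each maximal $a$, consider the class presented on $\S_a$ by $A\mapsto\rho(2Na\oplus A)$. These are proper subclasses, because our presentation is reduced. Their union $\Q$ is therefore proper, and has eventually quasi-polynomial speed.

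Every member of $\P\setminus\Q$ is isomorphic to some $R(x)$. The set $X=\{x:R(x)\notin\Q\}$ consists of rich vectors, and is Presburger because its complement is a down-set. By Lemma~\ref{pieces}, the restriction of $\sim$ to $X$ is Presburger. Hence so is the set of lexicographically least representatives of its classes. As $R(x)$ has order $|F|+\sum|a_i|x_i$, the difference $|\P_n|-|\Q_n|$ is eventually quasi-polynomial, a contradiction.

For the second assertion it is enough to show that the speed is eventually non-decreasing, and we use the standard argument from~\cite{Pou}. For large $n$, each member of order $n$ embeds in one of order $2n+1$. The inclusion matrix of $n$-subsets against $(n+1)$-subsets of a $(2n+1)$-set is invertible~\cite{Kan}. Hence the linear map taking $h:\P_n\to\mathbb{Q}$ to the function $B\mapsto\sum_vh(B-v)$ on $\P_{n+1}$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{profile}]
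Pouzet~\cite[Section 2.4]{Pou} proved that, under these hypotheses, the age of $M$ is that of an \emph{almost multichainable} structure. We may therefore assume that $M$ has vertex set $F\cup(V\times\mathbb{Q})$, with $F$ and $V$ finite, and that every increasing bijection of $\mathbb{Q}$ induces an automorphism fixing $F$ pointwise.

Give $V\times(0,1)$ a relation for each atomic formula with parameters outside this set, and let $\S$ be the age of the resulting structure. If two tuples in $V\times I$, where $I\subseteq(0,1)$ is an interval, have the same type over these parameters, then they have the same type over everything outside $V\times I$. Indeed, an automorphism fixing both tuples moves any finitely many further parameters out of $V\times(0,1)$. So placing $A$ before $B$ defines a sum on $\S$. Each irreducible embeds in some $V\times\{t\}$, and so there are finitely many of them.

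A finite set of the new symbols involves a fixed number $c$ of parameters. It therefore gives at most $(n+c)^c|\age(M)_{n+c}|$ reducts of order $n$, and Lemma~\ref{words} shows that $\S$ is weakly commutative. Now $\rho(A)=M[F\cup V(A)]$ presents $\age(M)$, and Theorem~\ref{qp} applies.
\end{proof}

\section{Limits of Finite Structures}\label{limits}

From now on $L$ is finite, with arities at most $r$, where $r\ge2$. We shall attach a sum class to every infinite $L$-structure $M$. The ingredients, externally definable relations and products of ultrafilters, are standard in model theory. Related decompositions were used by Shelah~\cite{She} and by Braunfeld and Laskowski~\cite{BL}. We say that \emph{$U$-most} points have a property if those which do form a member of the ultrafilter $U$.

For each atomic formula $\phi(x,y)$, equality included, and each ultrafilter $U$ on $M^{|y|}$, define the relation
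$$\phi^U=\{x:\phi(x,y)\text{ holds for $U$-most }y\}.$$
Here $x,y$ are non-empty tuples which partition the variables of $\phi$. Adding all these relations to $M$ gives a structure $M^+$ in a language $L^+$. The new relations have arity at most $r-1$. Repeating the construction gives nothing further, since an iterated ultrafilter limit is again an ultrafilter limit. For $L^+$-structures, write $A\equiv B$ if their $L$-reducts are equal, and $A\cong_LB$ if these are isomorphic.

Let $X$ be finite, and let $U$ be an ultrafilter on the injections $g:X\to M$. The \emph{limit} of $U$ is the $L^+$-structure on $X$ in which a relation holds on $x$ if it holds on $g(x)$ for $U$-most $g$. Each finite reduct of a limit embeds in the corresponding reduct of $M^+$; in particular its $L$-reduct is in $\age(M)$. Finite subsets of $M$ are regarded as limits of principal ultrafilters. A vertex of a limit is \emph{old} if it satisfies the relation $x=m$ for some $m\in M$, and \emph{new} otherwise. Let $\V=\V(M)$ be the class of limits whose vertices are all new.

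Let $A$ and $B\in\V$ be the limits of $U$ and $U'$. Define $A\oplus B$ by letting an atomic formula $\psi(x,y)$, with $x$ in $A$ and $y$ in $B$, hold when
$$\text{for $U$-most $g$, for $U'$-most $h$,}\quad\psi(g(x),h(y)).$$
This is a limit, since $U'$-most $h$ avoid any given finite set. The inner condition on $g(x)$ is a relation of $M^+$, and is determined by $B$, because $L^+$ allows parameters from $M$. So $A\oplus B$ depends only on $A$ and $B$. The operation is associative and respects embeddings, and thus $\V$ is a sum class. Every limit has the form $O\oplus B$, where $O$ is its old part and $B\in\V$.

\begin{obs}\label{cont}
Let $A_i$ $(i\in I)$ be limits on the same vertex set, and let $W$ be an ultrafilter on $I$. Let a relation hold in $\lim_WA_i$ if it holds in $W$-most $A_i$. Then $\lim_WA_i$ is a limit, and $\lim_W(A_i\oplus B)=(\lim_WA_i)\oplus B$ for every $B\in\V$.
\end{obs}

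Indeed, if $A_i$ is the limit of $U_i$, we take the ultrafilter of sets belonging to $W$-most $U_i$.

\begin{obs}\label{count}
For finite $\Lambda\subseteq L^+$ and every sufficiently large $c$, the limits of order $n-c$ have at most $n^{2c}|\age(M)_n|$ different $\Lambda$-reducts, for all $n>c$.
\end{obs}

To see this, realize such a reduct on $X\subseteq M$. On $X$, each $\phi^U\in\Lambda$ agrees with $\phi(\cdot,y)$ for some tuple $y$ in $M$. Extend $X$ to an $n$-set containing these tuples, and mark the tuples and the $c$ added vertices.

The following lemma is the main step towards our structure theorem.

\begin{lemma}\label{exchange}
Suppose that $\V$ is weakly commutative and its irreducibles have bounded order. Let $u$ be a non-principal ultrafilter on $M$. Then there are $a\in\V$ on some set $[k]$, and a set $D$ of injective $k$-tuples with $\{z_1:z\in D\}\in u$, such that
\begin{equation}\label{peel}
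X\cong_L(X\setminus z)\oplus a[S],\qquad\text{where }S=\{i:z_i\in X\},
\end{equation}
for every $z\in D$ and every finite $X\subseteq M$.
\end{lemma}

\begin{proof}
Choose an ultrafilter $U$ on injective $k$-tuples which projects to $u$ in the first coordinate, and whose limit $a$ is an irreducible of $\V$, with $k$ as large as possible. It suffices to show, for each $S$, that $U$-most $z$ satisfy \eqref{peel} for all $X$ giving this $S$.

\smallskip\noindent\emph{Case 1: $a[S]$ is central.} Write $z_S=(z_i)_{i\in S}$. We claim that, for $U$-most $z$, we have $W\cup z_S\equiv W\oplus a[S]$ for all finite $W\subseteq M\setminus z$, where $z_i$ is identified with $i$. Otherwise choose a counterexample $W(z)$ of size at most $r$ for $U$-most $z$. Enumerate these sets, which we may assume have equal size, and let $B=\lim_U(z\cup W(z))$, on the vertex set $[k]\cup W$. Since $L$ is finite, Observation~\ref{cont} gives $B[S\cup W]\ne B[W]\oplus a[S]$. But by the maximality of $k$, the structure $a$ is a component of the new part of $B$. So $B=O\oplus W_1\oplus a\oplus W_2$, and the centrality of $a[S]$ gives a contradiction.

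\smallskip\noindent\emph{Case 2: $a[S]$ is not central.} By Lemma~\ref{central}, $S=[k]$ and $a$ does not commute with itself. Choose an atomic or negated atomic $L^+$-formula $\psi(x,y)$ which holds for the two summands of $a\oplus a$ in their given order, and fails in the reverse order. Choose a finite $\Lambda\subseteq L^+$ such that every $\Lambda$-automorphism of $a$ is an automorphism. For injective $k$-tuples, write $x\prec y$ if they are disjoint, both agree with $a$ on $\Lambda$, and $\psi(x,y)$ holds while $\psi(y,x)$ fails.

In any limit, call a tuple $x$ a \emph{copy} if $i\mapsto x_i$ embeds $a$. By Lemma~\ref{central}$(a)$, copies are components of the new part. Two of them satisfy $x\prec y$ exactly when $x$ is the earlier summand, so $\prec$ is transitive on copies. Moreover:
\begin{itemize}
\item[$(*)$] If $x\prec y$ are copies, and $W$ is disjoint from both and contains no copy $x'$ with $x\prec x'\prec y$, then $x$ and $y$ have the same type over $W$.
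\end{itemize}
This holds because the components of the new part of $W\cup x\cup y$ lying between $x$ and $y$ all commute with $a$.

For $z^0\in M^k$, let $J(z^0)$ be the set of $z\in M^k$ such that $z^0\prec z$, and $z\prec z'$ for $U$-most $z'$. We claim that the following hold for $U$-most $z^0$.
\begin{enumerate}
\item[(i)] $J(z^0)\in U$.
\item[(ii)] The relation $\prec$ is transitive on $J(z^0)$.
\item[(iii)] If $z\prec z'$ lie in $J(z^0)$, and $W\subseteq M$ is disjoint from both and contains no $z''\in J(z^0)$ with $z\prec z''\prec z'$, then $z$ and $z'$ have the same $L$-type over $W$.
\end{enumerate}
Part (i) follows from the definition of $a\oplus a$. Suppose that (ii) or (iii) fails for $U$-most $z^0$. A failure needs at most $3k+r$ vertices. Adjoin them to $z^0$, and let $B$ be the limit along $U$. Then $z^0$ is a copy in $B$. By Observation~\ref{cont}, a tuple $x$ of $B$ comes from $J(z^0)$ for $U$-most $z^0$ if and only if $z^0\prec x\prec a$ in $B\oplus a$.

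Every copy $x$ in $B$ with $z^0\prec x$ has this property. Conversely, if $x$ has it, then $z^0$ and the last summand $a$ have different types over $x$. By $(*)$, some rearrangement of $x$ is a copy, and by the choice of $\Lambda$ so is $x$. A failure of (ii) now contradicts transitivity on copies, and a failure of (iii) contradicts $(*)$. This proves the claim.

Fix such a $z^0$, and put $J=J(z^0)$. If $z\prec z'$ lie in $J$, and $W$ is finite and disjoint from both, then
\begin{equation}\label{shift}
W\cup z\cong_LW\cup z'.
\end{equation}
We prove this by induction on the number of tuples $z''\in J$ inside $W$ with $z\prec z''\prec z'$. If there are none, use (iii). Otherwise choose one, and first replace $z''$ by $z'$, and then $z$ by $z''$. By (ii), each replacement has fewer intermediate tuples.

Finally, let $z\in J$, $z\subseteq X$ and $W=X\setminus z$. For $U$-most $z'$, both \eqref{shift} and $W\cup z'\cong_LW\oplus a$ hold. This gives \eqref{peel}.
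\end{proof}

\begin{thm}\label{structure}
If a hereditary class $\P$ is not tame, then there is an infinite $M$ with $\age(M)\subseteq\P$ such that $\V(M)$ either is not weakly commutative or has irreducibles of unbounded order.
\end{thm}

\begin{proof}
Suppose there is no such $M$. We first show that $\age(M)$ is presented whenever $\age(M)\subseteq\P$. If $M$ is finite, take $F=M$ and no irreducibles. Otherwise apply Lemma~\ref{exchange} to every $u$. Finitely many of the sets $\{z_1:z\in D\}$ cover all of $M$ except a finite set $F$, since otherwise some non-principal ultrafilter would contain all their complements. Let $\S\subseteq\V$ consist of the sums of substructures of the corresponding finitely many structures $a$.

Let $X\subseteq M$ be finite with $X\not\subseteq F$, and let $Z\in\S$. Choose $z$ in one of our sets $D$ with $z_1\in X$. Apply \eqref{peel} to $X\cup h(Z)$, for most injections $h$ in an ultrafilter defining $Z$. This gives
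$$X\oplus Z\cong_L(X\setminus z)\oplus Z\oplus a[S].$$
By induction, every finite subset of $M$ is $L$-isomorphic to $F'\oplus Z'$ for some $F'\subseteq F$ and $Z'\in\S$. So the $L$-reducts of the sums $F\oplus Z'$ present $\age(M)$.

By Lemma~\ref{basic}$(c)$, for each such $M$ there is a first-order sentence $\tau_M$ saying that all finite substructures lie in $\age(M)$. Consider the theory which forbids every finite non-member of $\P$. Each of its models $M$ satisfies $\tau_M$. By compactness, finitely many of these sentences cover all its models. Thus $\P$ is a finite union of presented classes.
\end{proof}

\section{Properties of Superpolynomial Speed}\label{fast}

To count sums we need to return to a finite language. Call a sum subclass $\S\subseteq\V$ \emph{good} if its members are central and it has finitely many members of each order. By the bound on arities, it is enough to check the latter for orders at most $r$.

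\begin{lemma}\label{good}
If $\V$ is weakly commutative and has irreducibles of unbounded order, then some good class has irreducibles of unbounded order.
\end{lemma}

\begin{proof}
By Lemma~\ref{central} there are arbitrarily large central irreducibles. We are done if the class of all central members is good, so suppose that $q_1,q_2,\ldots$ are distinct central structures on one finite set. Fix a non-principal ultrafilter $W$ on $\N$, and let $q=\lim_Wq_i\in\V$.

A central structure $b$ is determined by the $L$-reducts of the sums $C\oplus b$ with $C\subseteq M$ finite. Indeed, each relation $\phi^U$ on $b$ can be read from the $L$-reduct of a suitable $O\oplus b\oplus Z=O\oplus Z\oplus b$, and this is a limit of such sums. So, discarding at most one $i$, there are sets $C_i\subseteq M$ of size at most $r$ with $C_i\oplus q_i\not\equiv C_i\oplus q$. We may assume that they have equal size. Put
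$$B_t=\lim\nolimits_W(C_i\oplus tq_i).$$
Its vertices form a set $C$ and $t$ copies $x^1,\dots,x^t$ of $q$, and any permutation of these copies is an automorphism fixing $C$. By Observation~\ref{cont}, $B_t[C\cup x^1]\ne B_t[C]\oplus q$.

We claim that, for $t\ge3$, the new part of $B_t$ has a component of order at least $t-1$. If a component meets both $x^1$ and its complement, say in $C\cup x^2$, then the transpositions $(1\,j)$ show that it meets every $x^j$ with $j\ge3$, as required. Otherwise $x^1$ is a union of components. An automorphism exchanges each of them with its copy in $x^2$, so each commutes with itself and is central. This gives $B_t[C\cup x^1]=B_t[C]\oplus q$, a contradiction.

By symmetry, the $B_t$ together have finitely many substructures of each order. The sums of central substructures of their new parts therefore form a good class. By Lemma~\ref{central}, it has arbitrarily large irreducibles.
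\end{proof}

\begin{lemma}\label{typical}
Fix $\varepsilon>0$ and $s\in\N$. All but $o(p_r(n))$ of the partitions counted by $p_r(n)$ are \emph{typical}: no part exceeds $\varepsilon n$, and the parts exceeding $s$ number at least $n^{1/3}$ and have sum at least $n/2$. Also $p_r(n-1)\sim p_r(n)$.
\end{lemma}

\begin{proof}
The three conditions fail for at most $np_r(\lfloor(1-\varepsilon)n\rfloor)$, $(n+1)^{s+n^{1/3}}$ and $(n+1)^sp_r(\lfloor n/2\rfloor)$ partitions, respectively. These numbers are $o(p_r(n))$ by \eqref{erdos}.

The difference $p_r(n)-p_r(n-1)$ counts partitions with no part $1$. At most $(n+1)^{2t}$ of these have fewer than $t$ distinct part sizes. Each of the others gives at least $t$ partitions, by breaking one part into ones, and can be recovered from any of them. So the difference is at most $(n+1)^{2t}+p_r(n)/t$ for every $t$.
\end{proof}

\begin{thm}\label{lower}
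If a hereditary class $\P$ is not tame, then $|\P_n|\ge p_r(n)$ for all large $n$.
\end{thm}

\begin{proof}
Take $M$ from Theorem~\ref{structure}. If $\V$ is not weakly commutative, then Lemma~\ref{words} and Observation~\ref{count}, with $c$ bounded and $n-c$ divisible by $s$, give an exponential lower bound. So we may assume that Lemma~\ref{good} applies.

By Lemma~\ref{central}$(b)$ and K\"onig's lemma, the good class it provides contains an infinite chain of irreducibles $Y_0\subsetneq Y_1\subsetneq\cdots$, with $|Y_0|=1$, and with no irreducible strictly between consecutive terms. The sets $Z_j=Y_{j+1}\setminus Y_j$ have size at most $r-1$.

\smallskip\noindent\emph{Case 1: $|Z_j|\le r-2$ for infinitely many $j$.} Some finite $\Lambda\subseteq L^+$ distinguishes all labelled members of the good class of order at most $r$, and hence all its members. Take $c$ as in Observation~\ref{count}, and put $t=8c+1$. Choose $j_0\ge1$ such that $|Y_{j+t}|\le j(r-1)$ for all $j\ge j_0$.

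Take a typical partition of $n$, with $s=1+j_0(r-1)$. For each part $1+j(r-1)$ take a summand $Y_j$ if $1\le j<j_0$, and a summand $Y_{j+t}$ if $j\ge j_0$. This uses at most $n-n^{1/3}$ vertices. Add any number less than $n^{1/4}$ of copies of each of $Y_{j_0},\dots,Y_{j_0+t-1}$, and fill up to order $n-c$ with copies of $Y_0$. Different choices give different multisets of components. Hence, for large $n$,
$$|\P_n|\ge(1-o(1))\,n^{t/4-2c}\,p_r(n)\ge p_r(n).$$

\smallskip\noindent\emph{Case 2: $|Z_j|=r-1$ for all $j\ge j_0$.} Fix $j\ge j_0$. For each $Z'\subsetneq Z_j$ we have $Y_j\cup Z'=Y_j\oplus Z'$, since $Y_j$ is a component of this structure. As $Y_{j+1}\ne Y_j\oplus Z_j$, these two structures differ on a tuple whose entries form a set $T=Z_j\cup\{y\}$, with $y\in Y_j$. A relation on $r$ distinct vertices belongs to $L$, so
\begin{equation}\label{edge1}
T\not\equiv y\oplus Z_j.
\end{equation}
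Choose one such $T$ for each $j$, and call it and its copies \emph{edges}. If $y'$ is a further copy of $y$, then for every partition of $T$ into non-empty sets $T',T''$,
\begin{equation}\label{edge2}
T\oplus y'\not\equiv T'\oplus T''\oplus y'.
\end{equation}
Indeed, we may assume that $y\in T'$, so that $T'=y\oplus Z'$ with $Z'\subsetneq Z_j$. If \eqref{edge2} failed, then deleting $y'$ would give $T\equiv y\oplus Z'\oplus T''$, and deleting $y$ would give $Z_j\oplus y'\equiv Z'\oplus T''\oplus y'$. Together these contradict \eqref{edge1}.

Each edge attaches $r-1$ further vertices to one earlier vertex. So the edges form a hypergraph with at most $|Y_{j_0}|$ connected components, one of which is infinite. Start with the vertex of that component in $Y_{j_0}$, and add its edges in order. We obtain substructures $H_0\subset H_1\subset\cdots$, each connected by its edges, with $|H_j|=1+j(r-1)$. Let $\S$ consist of the sums of their substructures. For a partition $\lambda$ counted by $p_r(n)$, let $H(\lambda)$ be the corresponding sum of the $H_j$.

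Suppose first that $A\oplus B\equiv rH_0$ whenever $A,B\in\S$ are non-empty and $|A|+|B|=r$. The structure $rH_0$ is invariant under all permutations. The $r$-sets of $H(\lambda)$ which are not $L$-isomorphic to it lie inside summands, and by \eqref{edge1} they include all edges. So the $L$-reduct of $H(\lambda)$ determines $\lambda$, and we are done.

Otherwise, replacing $A$ and $B$ in turn by copies of $H_0$, we find $b,Z\in\S$ of order less than $r$ with
\begin{equation}\label{extra}
b\oplus Z\not\equiv|b|H_0\oplus Z.
\end{equation}
Choose $j_1\ge1$ such that $H_{j_1}$ contains every irreducible of $\S$ of order at most $r$. Apply Lemma~\ref{typical} with $s=|H_{j_1}|$ and a small constant $\varepsilon$. Consider the sums
$$H(\lambda)\qquad\text{and}\qquad H(\mu)\oplus b\oplus|b|H_0,$$
where $\lambda$ and $\mu$ are typical partitions of $n$ and $n-2|b|$. There are $(2-o(1))p_r(n)$ of them, so it suffices to show that no two are $L$-isomorphic. Call the summands $H_j$ with $j\ge1$ \emph{cells}, and call them \emph{big} if $j\ge j_1$. The other summands have order less than $r$. Let $A,B$ be two of our sums, placed on the same vertex set so that $A\equiv B$.

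We first show that all but at most $K$ cells of $A$ lie inside summands of $B$, where $K$ does not depend on $n$ or $\varepsilon$. Fix a copy $C$ of $H_{j_1}$ in a big cell of $A$. Every other cell which is split by $B$ contains an edge split by $B$. If there are too many such cells, then two of these edges, suitably enumerated, have the same type in $A$ and the same pattern over $C$ in $B$. Lemma~\ref{mix} then gives $T\oplus C\equiv T'\oplus T''\oplus C$ for some partition of an edge $T$ of $A$, contrary to \eqref{edge2}.

The same holds with $A$ and $B$ interchanged. Hence the cells of $A$ which are not cells of $B$ cover at most $2K\varepsilon n$ vertices. Big cells cover at least $n/3$ vertices, so for small $\varepsilon$ there are at least $r+1$ common big cells.

Now suppose that any edge $T$ of $A$ is split by $B$. Let $T'$ be a non-empty intersection of $T$ with a summand of $B$, and let $T''=T\setminus T'$. No common cell meets $T$. In the common big cells find, using a different cell for each component, a copy $y'$ of $y$ and a copy $X'$ of $T'$ in the sense of $A$, and a copy $X''$ of $T''$ in the sense of $B$. The tuples
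$$(T',T''),\qquad(T',X''),\qquad(X',X''),\qquad(X',T'')$$
have the same $L$-type over $y'$: the three steps use the decompositions of $B$, $A$ and $B$, in that order. Comparing the first and last tuples in $A$ contradicts \eqref{edge2}.

So no cell is split, and by symmetry $A$ and $B$ have the same cells. In a sum of the first kind, all injective $|b|$-tuples outside the cells have the same $L$-type over the cells. In a sum of the second kind they do not, by \eqref{extra}, as the big cells contain a copy of $Z$. Thus $A$ and $B$ are of the same kind and come from the same partition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{qp} gives $(a)$ if $\P$ is tame, and Theorem~\ref{lower} gives $(b)$ if it is not. For the example, let a \emph{star} be an $r$-uniform hypergraph formed by $j\ge0$ edges which share one vertex and are otherwise disjoint. It has $1+j(r-1)$ vertices. The disjoint unions of stars form a hereditary property of speed $p_r(n)$.
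\end{proof}

\section{Properties of Binary Structures}\label{bin}

We now take $r=2$, and use the pieces of Lemma~\ref{pieces} to estimate the leading coefficient of the speed. Recall that $p(n,\ell)\sim n^{\ell-1}/((\ell-1)!\,\ell!)$, and that $p(n,\ell)$ also counts the partitions with no part exceeding $\ell$.

\begin{proof}[Proof of Theorem~\ref{binary}]
We may assume that $k\ge1$. By Theorem~\ref{lower}, $\P$ is tame. Passing to a subclass of the same degree, we may assume that it has a reduced presentation. We use the notation of Section~\ref{tame}, and write $A^\circ=\rho(A)-F$.

For any $L$-structure $H$, the number $c_H(x)$ of induced copies of $H$ in $R(x)$ is a polynomial in $x$. Indeed, sorting the copies by the number $t_i$ of components $a_i$ that they meet expresses it as a combination of the products $\prod\binom{x_i}{t_i}$. Clearly $x\sim y$ if and only if $c_H(x)=c_H(y)$ for all $H$.

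Call $x$ \emph{large} if its coordinates exceed $2N$ and all entries of the vectors $\omega$ of our pieces. Write $i\approx j$ if $x+e_i\sim x+e_j$ for all $x$. As the $c_H$ are polynomials, it is enough that this hold for all large $x$. Suppose that $\approx$ has $\ell$ classes, whose members have orders $1=s_1\le\dots\le s_\ell$, and that $m$ of these orders equal $1$. Let $\bar x\in\N_0^\ell$ be obtained by summing $x$ over each class. Then $\bar x$ determines $R(x)$, so $c_H$ is a polynomial in $\bar x$.

Every pair of large vectors $x\sim y$ lies in a \emph{full} piece, one in which every index is both a source and a target of $\Gamma$. In a full piece, every large vector occurs both as an $x$ and as a $y$. If $(x,y)$ is in the piece and $\theta:i\to j$ is in $\Gamma$, then $x+e_i\sim y+e_j$. It follows that, for $i\to j$ and $i'\to j'$ in $\Gamma$, we have $i\approx i'$ exactly when $j\approx j'$. So the piece defines a permutation $\sigma$ of the classes, which preserves their orders, and its pairs satisfy $\bar y=\sigma\bar x+w$ for a fixed $w$. Moreover $c_H(\xi)=c_H(\sigma\xi+w)$ identically.

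Two full pieces with the same $\sigma$ have the same $w$. Otherwise all the $c_H$ would be invariant under a non-zero translation, and a large $x$ could be equivalent to large vectors $y$ with more values of $\bar y$ than there are pieces. If $g$ permutations occur, we conclude that
\begin{equation}\label{lead}
|\P_n|\ge(1+o(1))\frac{n^{\ell-1}}{(\ell-1)!\,g\,s_1\cdots s_\ell}.
\end{equation}
Every member of $\P$ arises by deleting at most $|F|$ vertices from some $R(x)$, and each $R(x)$ gives boundedly many isomorphism types in this way. So $|\P_n|=O(n^{\ell-1})$, and $\ell=k+1$.

All one-vertex members of $\S$ are solid. We claim that
\begin{equation}\label{twin}
\rho(Z\oplus u)=\rho(Z\oplus v)\quad\text{for all }Z\in\S
\end{equation}
whenever $u\approx v$ are central one-vertex members, placed on the same vertex. Call two vertices \emph{twins} if their transposition is an automorphism. The structures $\rho(Z\oplus(t+1)u)$ and $\rho(Z\oplus v\oplus tu)$ are isomorphic, and for large $t$ the largest class of twins in each contains the added copies of $u$. Since $L$ is binary, a vertex of $F\cup Z$ which belongs to this class in the second structure also belongs to it in the first. So $v$ must belong to it in the second, which proves \eqref{twin}.

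If all vertices of $A\in\S$ are central, define its \emph{difference graph} by joining $u$ and $v$ when $A[\{u,v\}]^\circ\ne(u\oplus v)^\circ$. As $L$ is binary, $A$ is solid exactly when this graph is connected. By Lemma~\ref{central}, this applies to every solid member of order at least two, which therefore has solid substructures of all smaller orders. Hence $s_1\cdots s_\ell\le(\ell-m+1)!$.

Next we show that $g\le m!$. Let $\theta$ belong to a full piece, and take a vertex of type $u$ to one of type $u'$. Deleting the other vertices of a component and its image gives $x+e_u\sim y+e_{u'}$ for all $(x,y)$ in the piece. As $u$ is also a source of $\Gamma$, the class of $u'$ is the image under $\sigma$ of the class of $u$. Now suppose that the permutations of two full pieces agree on the $m$ one-vertex classes, and that the pieces contain $\theta:i\to j$ and $\theta':i\to j'$ respectively, with $|a_i|\ge2$. Then $\theta'\theta^{-1}$ is an isomorphism $a_j^\circ\to a_{j'}^\circ$ taking each vertex to an equivalent one. By \eqref{twin}, $j\approx j'$. So the permutations are equal, and
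$$g\,s_1\cdots s_\ell\le m!\,(\ell-m+1)!\le\ell!.$$
If either inequality is strict, then \eqref{lead} completes the proof. Otherwise $m=1$ or $m=\ell$.

If $m=1$, then there is a solid member of order $\ell$. Take solid substructures of it of orders $1,\dots,\ell$. By \eqref{twin}, in sums of these all pairs from different summands induce one fixed symmetric $L$-structure. The difference graph can therefore be read from the $L$-structure, and we obtain $p(n,\ell)$ different members.

If $m=\ell$, then all solid members have one vertex, and no two are equivalent, since the presentation is reduced. All $\ell!$ permutations occur. So the structures $(a_i\oplus a_j)^\circ$ with $i\ne j$ equal one symmetric structure $\gamma$, and the structures $(2a_i)^\circ$ are isomorphic to each other. If they are not isomorphic to $\gamma$, then $A(x)^\circ$ determines $x$ up to permutation, and again we have $p(n,\ell)$ members.

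If they are isomorphic to $\gamma$, then different $a_i$ have different relations to $F$. Choose a minimal $F'\subseteq F$ which distinguishes them, so that $|F'|\le\ell-1$. For large $x$, consider the substructure of $R(x)$ on $F'\cup V(A(x))$. No vertex of $F'$ is a twin of a vertex outside $F'$, since it would then distinguish no two of the $a_i$. So the large classes of twins determine $F'$, and a labelling of $F'$ determines $x$. Each isomorphism type thus comes from at most $(\ell-1)!$ vectors with sufficiently large coordinates. This gives $|\P_n|\ge(\ell+o(1))p(n,\ell)$, and $\ell\ge2$.
\end{proof}

\section{Poset Properties}\label{pos}

The bound in Theorem~\ref{main}$(b)$ need not hold for small $n$: there is only one tournament of order two. For posets, transitivity rules out such exceptions.

\begin{proof}[Proof of Theorem~\ref{posets}]
The disjoint unions of at most $k+1$ chains have speed $p(n,k+1)$, and all disjoint unions of chains have speed $p(n)$. If $\P$ is tame, then $(a)$ follows from Theorems~\ref{qp} and \ref{binary}. Otherwise take $M$ from Theorem~\ref{structure}, and fix $n\ge2$. Call the one-vertex members of $\V$ \emph{colours}. Since $p(n)\le p(n-1)+p(n-2)$, we have $p(n)\le F_n\le2^{n-2}+1$, where $F_1=1$, $F_2=2$ and $F_n=F_{n-1}+F_{n-2}$.

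\smallskip\noindent\emph{Case 1: two different colours $u,v$ do not commute.} Suppose that $u\oplus v$ and $v\oplus u$ are both chains. Then $u\oplus v\oplus u\oplus v$ is a chain with alternating colours. By transitivity, any vertex in an earlier or later summand, old vertices included, has the same relation to all four. So $u$ and $v$ satisfy the same relations $\phi^U$, a contradiction.

We may therefore assume that the two vertices are comparable in $u\oplus v$ and incomparable in $v\oplus u$. Consider the comparability graphs of words of length $n$ in $u$ and $v$. Each colour spans a clique or an independent set. If there is one of each, we obtain all $2^{n-1}$ graphs built by successively adding isolated or dominating vertices. If both are independent, a word of length $t\ge2$ which starts with $u$ and ends with $v$ gives a connected bipartite graph. Once the sides are named, the degrees determine the word. Adding isolated vertices, we obtain at least
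$$1+\sum_{t=2}^n\lceil2^{t-3}\rceil=2^{n-2}+1$$
graphs. If both colours span cliques, take complements and interchange $u$ and $v$.

\smallskip\noindent\emph{Case 2: different colours commute, but $\V$ is not weakly commutative.} As $L^+$ is binary, some colour $u$ does not commute with itself and occurs in an irreducible $a$ with $|a|\ge2$. In $u\oplus a\oplus u$, every vertex of $a$ of colour $u$ lies between the two outer vertices in the order. A vertex of another colour has the same relation to both outer vertices, and hence to all vertices between them. So the vertices of colour $u$ form a summand of $a$, and are all of $a$. Being irreducible, $a$ is not a chain. Thus $\P$ contains all linear sums of antichains of size one or two, and $|\P_n|\ge F_n$.

\smallskip\noindent\emph{Case 3: $\V$ is weakly commutative.} Lemma~\ref{good} gives arbitrarily large central irreducibles $Y$, using finitely many colours in all. In sums of their substructures, vertices of equal colour in different summands are incomparable. The difference graph of $Y$, which joins $u$ and $v$ when $Y[\{u,v\}]\ne u\oplus v$, is connected. Each of its edges is comparable in exactly one of these two structures. Indeed, if $u<v$ in the first and $v<u$ in the second, then $u<v<u'$ in $Y\oplus Y$, where $u'$ is the other copy of $u$.

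By Ramsey's theorem, for large $Y$ the difference graph contains a clique of one colour, an induced path, or an induced star, of order $n$. Such a clique is a chain, and then $\P_n$ contains all disjoint unions of chains. Otherwise the difference graph has induced trees $T_1,\dots,T_n$ with $|T_i|=i$.

For a partition $\lambda$ of $n$, let $T_\lambda$ be the corresponding disjoint union of these trees. Given a spanning subforest of $T_\lambda$, take the sum of the substructures of $Y$ on its components. As the subforest varies, the comparability graphs of these posets run through all graphs which agree with a fixed graph $G_\lambda$ outside $E(T_\lambda)$. For a graph invariant $h$, put
$$\Phi_\lambda(h)=\sum_G(-1)^{|E(T_\lambda)\setminus E(G)|}\,h(G),$$
summing over these graphs. Let $h_\mu(G)$ be the number of spanning subgraphs of $G$ isomorphic to $T_\mu$. By inclusion--exclusion, $\Phi_\lambda(h_\mu)$ counts the copies of $T_\mu$ in $G_\lambda\cup T_\lambda$ which contain every edge of $T_\lambda$. This is $1$ if $\mu=\lambda$, and $0$ if $\mu\ne\lambda$ and $T_\mu$ has no more edges than $T_\lambda$. So the matrix $(\Phi_\lambda(h_\mu))$ is triangular with non-zero diagonal. The $h_\mu$ therefore give $p(n)$ linearly independent functions on $\P_n$, and $|\P_n|\ge p(n)$.
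\end{proof}

Two questions about the polynomial range remain. We have proved the bound $p(n,k+1)$ for posets only when $n$ is large, whereas for $k=1$ it holds for every $n$ by~\cite{BBM}. We have also not determined the smallest speed of degree $k$ when $r\ge3$.

\end{document}
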